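# Dynamical stability of hybrid stars in 5D Einstein-Gauss-Bonnet gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hybrid stars in five-dimensional Einstein-Gauss-Bonnet (EGB) gravity have been judged stable by tests applied to their equilibrium profiles. We decide their nonradial stability from the linearized equations of gravity and fluid. Let $\alpha>0$ be the Gauss-Bonnet coupling, $\kappa$ the gravitational coupling, and $\rho_*=3/(4\alpha\kappa)$. A barotropic star is stable against all nonradial perturbations if and only if its central pressure is at most $\rho_*$ and its mean interior density $\bar\rho$ obeys $\bar\rho-2\rho\le\rho_*$ at every radius. Otherwise its growth rates are unbounded. First-order phase transitions are allowed, with slow or rapid conversion. The proof writes the perturbation energy as a sum of squares, and it gives a corresponding criterion in every Lovelock theory. We deduce bounds on the quark-hadron density jump, the compactness and the surface redshift. We also give an explicit family of stars with a bag-model core that are stable in every sector, including the radial one.

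## I. Introduction

A hybrid star has a core of quark matter inside a hadronic envelope. Compact stars are a common testing ground for EGB gravity, the simplest Lovelock theory beyond Einstein's [2], and many equilibria are known [3, 4]. Karmakar and Rej [1] modelled a five-dimensional hybrid star with the Krori-Barua metric, a bag-model equation of state (EoS) for the quarks and a linear EoS for the baryons. They inferred stability from plots of sound speeds, adiabatic indices and energy conditions at five values of $\alpha$. Other studies use turning points of the mass [5], which concern radial motion. Wright [6] found that equilibria can lie arbitrarily close to their horizon radius. None of these tests examines nonradial perturbations of the gravitational field.

For black holes, such perturbations are dangerous. Small Lovelock black holes are unstable at high multipoles [7, 8], because a graviton cone ceases to be hyperbolic [9, 10]. The tensor cone is also known on more general warped-product backgrounds [11]. Hyperbolicity is a short-wavelength condition, however, and does not by itself control the low multipoles [12]. In a star these multipoles also couple to the fluid. Their stability in Newtonian gravity is the Antonov-Lebovitz theorem [13], and variational criteria exist in general relativity [14, 15]. We know of no such theorem for stars with Gauss-Bonnet or higher Lovelock terms.

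We show that, for stars, the short-wavelength conditions are necessary and sufficient at all multipoles $\ell\ge1$. In 5D EGB gravity they read

$$p_c\le\rho_*,\qquad \bar\rho(r)-2\rho(r)\le\rho_*\ \ \text{for all } r>0,\qquad \rho_*=\frac{3}{4\alpha\kappa}.\tag{1}$$

We use the canonical energy and its split into kinetic and potential parts [15], a Moncrief-type variable [16], and the idea of S-deformation [17]. The main new step is an explicit deformation that works through the fluid, the phase boundaries and the vacuum at once. We claim no novelty for the Einstein limit.

In [1] the two fluids overlap and one is anisotropic. We keep the same two types of EoS but assign them to an isotropic core and envelope. Our theorem concerns such stars, and not the particular solution of [1].

Section II gives the field equations and Section III constructs the stars. Section IV collects identities satisfied by the equilibrium. Section V proves the criterion, Section VI applies it to hybrid stars, and Section VII summarizes.

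## II. Preliminaries: theoretical setup

It costs little to work in $n+2$ dimensions, with $n\ge3$. We put $m=n-1$, so five dimensions means $n=3$, $m=2$. The action is

$$S=\frac1{2\kappa}\int d^{n+2}x\sqrt{-g}\,\big(R+\alpha\mathcal L_{\rm GB}+\cdots\big)+S_{\rm fluid},\tag{2}$$

where the omitted terms are higher Lovelock densities, absent for $n=3$. The field equations are $E^\mu{}_\nu=\kappa T^\mu{}_\nu$, and the equilibrium metric is

$$ds^2=-N^2dt^2+\frac{dr^2}{f}+r^2d\Omega_n^2,\qquad f=1-r^2\psi .\tag{3}$$

**An overdot always means $r\,d/dr$.** Define

$$u=\frac{\dot N}{N},\qquad s=u-\frac{\dot f}{2f},\qquad \epsilon=\frac1f-1+u-s .\tag{4}$$

Planes tangent to the sphere have sectional curvature $\psi$. Planes spanned by an angular direction and $\partial_r$ or $\partial_t$ have curvatures

$$\psi_r=\psi+\tfrac12\dot\psi=\psi-\frac{f\epsilon}{r^2},\qquad \psi_t=-\frac{fu}{r^2}=\psi-\frac{f(\epsilon+s)}{r^2}.$$

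The couplings enter through a polynomial $W(\psi)=\psi+O(\psi^2)$, which is $\psi+2\alpha\psi^2$ in five dimensions. With $X=W'(\psi)$, the standard equilibrium equations are

$$\kappa\rho=\tfrac n2\big[(n+1)W+2X(\psi_r-\psi)\big],\qquad -\kappa p=\tfrac n2\big[(n+1)W+2X(\psi_t-\psi)\big],\qquad \dot p=-(\rho+p)u.\tag{5}$$

The first gives $\kappa\bar\rho=\frac12n(n+1)W$, where $\bar\rho=(n+1)r^{-n-1}\int_0^r\rho\,r^n dr$ is the mean density.

The linearized field tensor is a contraction of $\delta R_{\alpha\beta}{}^{\rho\sigma}$ with a background tensor $\mathcal K^{\mu\alpha\beta}_{\nu\rho\sigma}$ (see, e.g., [10]). This tensor is antisymmetric in each triple of indices, and the Bianchi identity makes it divergence free. On (3) it is diagonal. Its entry on three distinct orthonormal directions is $\mathcal K_{abc}=-\partial E^a{}_a/\partial\psi_{bc}$, where $\psi_{bc}$ is a sectional curvature. In Einstein gravity every entry is 1. Labelling angular directions by $1,2,\dots$, we write

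$$\mathcal K_{tr1}=X,\qquad \mathcal K_{t12}=\sigma X,\qquad \mathcal K_{r12}=yX,\qquad \mathcal K_{123}=zX .\tag{6}$$

Differentiating (5) with respect to the curvatures confirms the first entry and gives

$$\sigma=1+\frac{2W''}{mX}(\psi_r-\psi),\qquad y=1+\frac{2W''}{mX}(\psi_t-\psi).\tag{7}$$

The vanishing divergence determines $z$:

$$(yX)^{\displaystyle\cdot}=X\big[(m-1)(z-y)+(\sigma-y)u\big].\tag{8}$$

We also need

$$\chi=\frac{2m\sigma y-(m-1)z}{n}.\tag{9}$$

In vacuum, with $T=r^mX$, the functions $y,z,\chi$ are positive multiples of the familiar $T'$, $T''$ and $2T'^2-TT''$ of [8].

## III. Stellar configuration

### A. Equation of state

We take any EoS $\rho(p)$ with $\rho(0)=\rho_s>0$ that is piecewise smooth, with $0<d\rho/dp<\infty$ on each closed piece. It may have finitely many upward jumps. We write $c_s^2=dp/d\rho$ and assume that $p_c$ is not a transition pressure. The model case is

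$$p=\tfrac13(\rho-4B_g)\quad (p>p_t),\qquad p=c_H^2(\rho-\rho_s)\quad (p<p_t),\tag{10}$$

with a density jump at the transition pressure $p_t$.

### B. Existence and exterior matching

In five dimensions with $\alpha>0$, equations (5) give

$$X=1+4\alpha\psi=\sqrt{1+\bar\rho/\rho_*},\qquad \psi=\frac{\kappa\bar\rho}{3(1+X)},\qquad u=\frac{r^2(\psi+\kappa p/3)}{fX}.\tag{11}$$

For each $p_c>0$ the usual contraction argument gives a unique solution regular at the centre. Since $u>0$, the pressure decreases strictly, and the solution continues uniquely through each transition. While $p\ge0$,

$$\int_0^r u\,\frac{dr}{r}=\int_p^{p_c}\frac{dp}{\rho+p}\le\frac{p_c}{\rho_s}.\tag{12}$$

The function $f$ is Lipschitz, so a zero of $f$ would make the left side diverge. On the other hand, $\bar\rho\ge\rho_s$ bounds $\psi$ below, so $f=1-r^2\psi$ cannot stay positive indefinitely. Hence $p$ vanishes at a finite radius $R$ with $f(R)>0$. The exterior is the Boulware-Deser solution [18],

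$$N^2=f=1+\frac{r^2}{4\alpha}\Big(1-\sqrt{1+\frac{8\alpha M}{r^4}}\Big),\qquad M=\frac{\kappa}{6}\bar\rho(R)R^4.\tag{13}$$

The leading constant in (13) must be 1. The value $0.951$ used in [1] leaves an exterior density proportional to $r^{-2}$ at large $r$.

For a general Lovelock theory we assume a regular, asymptotically flat star with

$$X>0,\qquad \sigma>0,\qquad u/r^2>0\qquad\text{on }0\le r<\infty.\tag{14}$$

These say that there is no ghost and that gravity attracts. In five dimensions they hold automatically, by (11) and (19) below.

## IV. Celestial attributes

### A. Identities of the equilibrium

Equations (5) give the first two of the following relations. The last two are definitions.

$$s=\frac{\kappa r^2(\rho+p)}{nfX},\qquad \epsilon=\frac{\kappa r^2(\bar\rho-\rho)}{nfX},\qquad G=-\frac{\kappa r^2\dot\rho}{nfXu},\qquad w=N\sqrt f\,r^mX.\tag{15}$$

Thus $\epsilon>0$ for $r>0$, and $G\,dr/r$ is a nonnegative measure. Within a phase $G=s/c_s^2$, and in vacuum $G=0$. At each density drop $\Delta\rho$, including the surface, the measure has an atom of weight $G_i=\kappa r^2\Delta\rho/(nfXu)$. The functions $f,X,u,y,w$ are continuous.

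Using (7) and $\dot{\bar\rho}=(n+1)(\rho-\bar\rho)$, we find

$$\begin{aligned}
&\dot f=-2(s-u)f,\qquad \dot X=m(\sigma-1)X,\qquad \dot w=(2u-s+m\sigma)w,\\
&\dot\epsilon=(2s-2u-m\sigma)\epsilon+Gu,\qquad \dot s=(n+1+2s-3u-m\sigma)s-Gu .
\end{aligned}\tag{16}$$

Equation (7) also implies $(1-\sigma)(\epsilon+s)=(1-y)\epsilon$. Differentiating $u=\epsilon+s+1-1/f$ therefore gives

$$\dot u=u(2+s-2u)-my\epsilon .\tag{17}$$

By (8), $\dot y=(m-1)z+y-m\sigma y+(\sigma-y)u$. Combining this with (17) and $1/f=1+\epsilon+s-u$, we obtain

$$\dot V=V(2+s-2u+m\sigma)-\frac{my}{f}-mn\chi,\qquad V:=u+my.\tag{18}$$

### B. The coefficients in five dimensions

For $n=3$, (7) reads $\sigma X=1+4\alpha\psi_r$ and $yX=1+4\alpha\psi_t$. Equations (5), (8) and (9) then give

$$\sigma=\frac{\rho_*+\rho}{\rho_*+\bar\rho},\qquad y=\frac{\rho_*-p}{\rho_*+\bar\rho},\qquad z=y(3-2\sigma),\qquad \chi=y(2\sigma-1).\tag{19}$$

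Since $0<\sigma\le1$ and $p$ decreases, **$y,z,\chi\ge0$ everywhere if and only if (1) holds.**

## V. Stability analysis

### A. Perturbations and the criterion

Perturb the lapse to $N(1+A)$ and the spatial metric $g_{ij}$ by $h_{ij}$. Introduce a shift $\beta^i$ and a fluid displacement $\xi^i$. The extrinsic curvature and fluid velocity are

$$k_{ij}=\frac{\partial_th_{ij}-2\nabla_{(i}\beta_{j)}}{2N},\qquad v^i=\frac{\partial_t\xi^i+\beta^i}{N}.$$

Baryon conservation gives $\delta\rho$, and we define $\Pi$ by

$$\delta\rho=-\frac1N\nabla_i\big[N(\rho+p)\xi^i\big]-\frac12(\rho+p)h^i{}_i=-\frac{\dot\rho}{u}\,\Pi .\tag{20}$$

Within a phase, $\Pi=\delta p/(\rho+p)$. At a density drop, (20) is an identity of measures, and $\Pi$ there equals $u/r$ times the displacement of the boundary. For slow phase conversion $\xi^r$ is continuous, and for rapid conversion it may jump [19]. We allow either case.

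We treat one normalized spherical harmonic at a time and set

$$q=\frac{\ell(\ell+m)}{n},\qquad \mathcal I[F]=\frac{n}{2\kappa}\int_0^\infty wF\,\frac{dr}{r}.$$

Nonradial perturbations have $q\ge1$. Perturbations are regular at the centre and piecewise smooth. In the gauges used below, $A$, $\beta$ and the angular block of $h$ are continuous. At infinity $A,h=O(r^{-n})$ and $\beta=O(r^{1-n})$, and likewise for their dotted and time derivatives. The equations hold as distributions. This is meaningful because, by the antisymmetry of $\mathcal K$, second radial derivatives multiply only the continuous coefficients $X$ and $yX$.

Up to a divergence, the Lovelock Lagrangian is a polynomial in the spatial curvature and in $k_{ij}$, even in $k_{ij}$ [20]. Its $k$-independent term is $\rho_g:=-E^t{}_t/\kappa$, evaluated on the static metric. The Gauss equation fixes its quadratic term to be $(2\kappa)^{-1}\sum_{i\ne j}\mathcal K_{tij}(k_{ij}^2-k_{ii}k_{jj})$. The quadratic Lagrangian of the star is therefore $\mathcal T-\mathcal W$, with

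$$\mathcal T=\frac12\int N\sqrt g\,\Big\{\frac X\kappa\Big[2|k_{r\perp}|^2+\sigma|\hat k|^2-\tau\Big(2k_{rr}+\frac mn\sigma\tau\Big)\Big]+(\rho+p)|v|^2\Big\}.\tag{21}$$

Here $k_{r\perp}$ is the radial-angular block of $k_{ij}$, while $\tau$ and $\hat k$ are the trace and trace-free part of its angular block.

To find $\mathcal W$, recall that the equilibrium chemical potential is $\mu_0/N$, with $\mu_0$ constant. Let $P(N)$ be the corresponding pressure, zero in vacuum, so that $N\,dP/dN=-(\rho+P)$. Subtract $\mu_0$ times the conserved baryon number from the fluid energy $\int N\sqrt g\,\rho$. The result is $-\int N\sqrt g\,P(N)$ plus a remainder whose leading term is $\frac12\int N\sqrt g\,(-\dot\rho/u)(\Pi+A)^2$. Within a phase this is Taylor's formula. At a density drop it is the energy of the layer between the displaced boundary and its equilibrium position for the perturbed lapse. Hence

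$$\mathcal W=\mathcal J_2+\mathcal I\big[G(\Pi+A)^2\big],\tag{22}$$

where $\mathcal J_2$ is the second-order term of the static functional $\mathcal J=-\int N\sqrt g\,[\rho_g+P(N)]$.

The lapse $A$ enters $\mathcal W$ linearly and imposes the Hamiltonian constraint. A *configuration* is a pair $Q=(h,\xi)$ satisfying this constraint. On configurations, $\mathcal W$ reduces to a quadratic form $\mathcal U(Q)$. Every solution conserves $\mathcal E=\mathcal T+\mathcal U$. Section V B shows that $\mathcal T\ge0$ and defines the associated kinetic seminorm $\|Q\|$.

**Theorem.** *Consider a Lovelock star satisfying (14).*

*(a) If $y,z,\chi\ge0$ everywhere, then $\mathcal T\ge0$ and $\mathcal U\ge0$ for every perturbation with $\ell\ge1$. Every such solution obeys $\|\partial_tQ\|^2\le2\mathcal E$ for all time, and every exponentially growing mode is pure gauge.*

*(b) Otherwise, for every $\lambda>0$ there are smooth, compactly supported nonradial data, satisfying all constraints, such that any solution with these data obeys*
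$$\|Q(t)\|\ge\|Q(0)\|\cosh\lambda t>0 .$$

*In 5D EGB gravity with $\alpha>0$, case (a) occurs exactly when (1) holds.*

The last statement follows from (19). The remaining subsections prove (a) and (b).

### B. Positivity of the kinetic energy

In the tensor and vector sectors $\tau=0$, so (21) is nonnegative.

In the scalar sector, consider a change of slicing $t\to t+\vartheta$. It fixes $Q$, adds $\partial_t\vartheta$ to $A$, and adds $-N^2\nabla_i\vartheta$ to $\beta_i$. On configurations $\mathcal W$ does not depend on $A$, so gauge invariance leaves $\int\mathcal T dt$ unchanged. Since $\mathcal T$ contains no time derivative of the arbitrary function $\vartheta$, it is unchanged at each instant.

The trace $\tau$ changes by $nN(f\dot\vartheta-q\vartheta)/r^2$. It is removed by

$$\vartheta=e(r)\int_r^\infty\frac{r^2\tau}{nNf\,e}\,\frac{dr}{r},\qquad \dot e=\frac{q}{f}\,e .$$

We have $e\sim r^q$ at both ends, so $\vartheta=O(r^{2-n})$ at infinity. At the centre, $\vartheta=O(r^2)$ for $\ell\ge2$, because $q>2$. For $\ell=1$, $\vartheta$ is a multiple of $r$ plus $O(r^3)$. The change in $k_{ij}$ is thus bounded and square integrable, and a cutoff argument extends the invariance to this $\vartheta$. It follows that $\mathcal T\ge0$ for every shift.

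Suppose that $\mathcal T=0$ for a solution. In the slicing $\tau=0$, only $k_{rr}$ can then be nonzero. The angular momentum constraint says that $Xk_{rr}$ has zero angular gradient, so $k_{rr}=0$ too. Hence $\partial_tQ$ is an infinitesimal spatial diffeomorphism.

Define $\|Q\|^2$ as the infimum over $\beta$ of $2\mathcal T$, with $Q$ in place of $\partial_tQ$. This is a nonnegative, gauge-invariant quadratic form. The momentum constraint says that the shift of a solution is a stationary point of $\mathcal T$, and hence a minimizer. The equations of motion therefore give, for every fixed configuration $Q_1$,

$$\frac{d}{dt}\langle\partial_tQ,Q_1\rangle=-2\,\mathcal U(Q,Q_1),\qquad \mathcal E=\tfrac12\|\partial_tQ\|^2+\mathcal U(Q).\tag{23}$$

### C. Tensor and vector perturbations

These perturbations have $\delta\rho=0$. Their static operators are symmetric, of second order and $O(n+1)$-invariant. Each is therefore fixed by its principal symbol, read from (6), and by one undifferentiated term.

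For a tensor harmonic $\mathbb T$, let the angular block of $h$ be $2r^2\phi\,\mathbb T$. Radial derivatives carry the coefficient $yX$ and angular derivatives carry $zX$. When $\phi$ is constant, only the curvature of the sphere changes. Its mixed Einstein tensor changes by $\phi(-\Delta+2)\mathbb T=nq\,\phi\,\mathbb T$, which enters the field equations with the factor $zX/r^2$. Thus

$$\mathcal U=\mathcal I\Big[\frac yn\dot\phi^2+\frac{qz}{f}\phi^2\Big].\tag{24}$$

For a vector harmonic $\mathbb V$, gauge away the angular block and write $h_{r\perp}=\phi\,\mathbb V$ in the orthonormal frame. The antisymmetry of $\mathcal K$ excludes radial derivatives, and angular derivatives carry $yX$. The form must vanish for $\ell=1$, where $h$ is pure gauge. Thus

$$\mathcal U=\frac{q-1}{2}\,\mathcal I\Big[\frac yf\phi^2\Big].\tag{25}$$

Both forms are nonnegative when $y,z\ge0$.

### D. Scalar perturbations

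Use the Regge-Wheeler spatial gauge. Suppressing the harmonic, $h$ is then diagonal, with radial entry $2H$ and angular entries $2K$.

The form $\mathcal J_2$ is half the pairing of $(A,H,K)$ with the linearized static equations. These equations are of second order and rotationally invariant. So $\mathcal J_2$ is its $\ell=0$ expression plus $q$ times an algebraic form.

*The $\ell=0$ expression.* First take $K=0$, so that $\delta\psi=2fH/r^2$ and $\delta\psi_t=-f(\dot A-2uH)/r^2$. Multiply the variations of (5) by $\kappa r^2/(nfX)$.

- The geometric density $\rho_g$ varies by $(wH)^{\displaystyle\cdot}/w-sH$.
- The geometric radial pressure varies by $\dot A-(2u+my)H$.
- The matter density and pressure belonging to $P(N)$ vary by $-GA$ and $-sA$.

Pair matter minus geometric density with $A$, and geometric minus matter pressure with $H$. One integration by parts gives

$$\mathcal I\big[-GA^2+2H(\dot A+sA)-(2u+my)H^2\big].\tag{26}$$

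A radial reparametrization produces $(A,H,K)=(uK,\ \dot K+(1+s-u)K,\ K)$ and is a null direction of the $\ell=0$ form. For general $K$ we therefore replace $A$ and $H$ in (26) by

$$a=A-uK,\qquad b=H-\dot K-(1+s-u)K .$$

*The algebraic form.* This is fixed by the principal symbol. A wave along direction 1 changes $\psi_{t1}$, $\psi_{r1}$ and each of the $m$ curvatures $\psi_{j1}$ by $nq/r^2$ times $A$, $H$ and $K$ respectively. By (6), it contributes $-\mathcal I[2q\mathcal B/f]$, where

$$\begin{aligned}
\mathcal B&=AH+m\sigma AK+myHK+\tfrac12m(m-1)zK^2\\
&=(a+VK)\big[b+\dot K+(1+s-u+m\sigma)K\big]-\tfrac12mn\chi K^2 .
\end{aligned}$$

Integrate the $\dot K$ terms by parts, using $(w/f)^{\displaystyle\cdot}=(s+m\sigma)w/f$. By (18), this replaces $\mathcal B$ with

$$ab+VKb-K\dot a+(1-u)aK+\frac{my}{2f}K^2 .$$

Now introduce

$$\Psi=b+\frac{qK}{f},\qquad \varpi=\Pi+uK,\qquad \Lambda=\epsilon+\frac{q-1}{f}.$$

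Collecting terms, and using $1+s-u-q/f=-\Lambda$, gives

$$\mathcal J_2=\mathcal I\Big[-Ga^2+2\Psi\dot a-2(1-u)a\Psi-2\Lambda ab-2ub\Psi-my\Psi^2+my\,q(q-1)\frac{K^2}{f^2}\Big].$$

According to (22) we must add $\mathcal I[G(\varpi+a)^2]$, which cancels the $a^2$ term. The coefficient of $a$ is then the Hamiltonian constraint,

$$\dot\Psi+(1+u-s+m\sigma)\Psi+\Lambda b=G\varpi .\tag{27}$$

What remains is

$$\mathcal U=\mathcal I\Big[G\varpi^2-2ub\Psi-my\Psi^2+my\,q(q-1)\frac{K^2}{f^2}\Big].\tag{28}$$

### E. The energy as a sum of squares

Assume $y\ge0$, so that $V>0$ for $r>0$. Define

$$\zeta_0=\frac\epsilon u,\qquad \omega=\frac{q-1}{fV},\qquad \zeta=\zeta_0+\omega>0,\qquad \Phi=\frac\Psi\zeta .$$

Away from the density drops, (16)–(18) give

$$\dot\zeta_0+(2-s+m\sigma)\zeta_0=G+my\zeta_0^2,\qquad \dot\omega+(2-s+m\sigma)\omega=\frac{m\omega}{V}\Big(\frac yf+n\chi\Big).\tag{29}$$

The constraint (27) gives

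$$\frac1w\Big(\frac{w\Psi^2}{\zeta}\Big)^{\displaystyle\cdot}=2G\varpi\Phi-2\Lambda b\Phi-\big[\dot\zeta+(2-s+m\sigma)\zeta\big]\Phi^2 .$$

Subtract this from the integrand of (28), and use $\Lambda-u\zeta=my\omega$ and $b=\zeta\Phi-qK/f$. The difference is

$$G\varpi^2-2G\varpi\Phi+\frac{my\,q\omega}{f}\big(VK^2-2K\Phi\big)+\big[\dot\zeta+(2-s+m\sigma)\zeta-my(\zeta_0^2-\omega^2)\big]\Phi^2 .$$

By (29) and $\omega V=(q-1)/f$, the last bracket equals $G+(m\omega/V)(qy/f+n\chi)$. The squares now complete.

At a density drop, (27) and (16) show that $\Psi$ jumps by $G_i\varpi$ and $\zeta$ jumps by $G_i$. Let $-$ and $+$ denote inner and outer limits. Then

$$G_i\varpi^2-\frac{\Psi_+^2}{\zeta_+}+\frac{\Psi_-^2}{\zeta_-}=G_i\frac{\zeta_-}{\zeta_+}(\varpi-\Phi_-)^2 .$$

It remains to check that $w\Psi^2/\zeta$ vanishes at both ends. At infinity, $w\sim r^m$, $\Psi=O(r^{-n})$, and $\zeta$ has a positive limit. At the centre, for $\ell\ge2$, $\Psi$ and $1/\zeta$ are bounded while $w\to0$. For $\ell=1$ we have $\Psi=O(r)$, and $\zeta\sim r^2$ because $\rho''(0)<0$.

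We have proved the identity

$$\boxed{\begin{aligned}
\mathcal U={}&\mathcal I_{\rm sm}\Big[G(\varpi-\Phi)^2+\frac{m(q-1)}{fV^2}\Big\{\frac{qy}{f}(VK-\Phi)^2+n\chi\,\Phi^2\Big\}\Big]\\
&+\frac n{2\kappa}\sum_i wG_i\frac{\zeta_-}{\zeta_+}(\varpi-\Phi_-)^2 ,
\end{aligned}}\tag{30}$$

where $\mathcal I_{\rm sm}$ omits the atoms of $G$, and the sum runs over the density drops. Every term is nonnegative when $y,\chi\ge0$, whatever the conversion rate.

As a check, take $\ell=1$. The residual gauge transformations then give $(\varpi,\Psi)=-(u,\epsilon)\eta$ with $\eta(r)$ arbitrary, and (30) vanishes on them, as it must.

Equations (23)–(25) and (30) give $\|\partial_tQ\|^2\le2\mathcal E$. An exponentially growing mode has $\mathcal E\to0$ as $t\to-\infty$, so $\mathcal E=0$ and $\mathcal T=0$. By Section V B it is pure gauge. This proves (a).

### F. Necessity of the conditions

If a condition fails, it fails on an open interval containing no density drop. We construct configurations supported in that interval with $\|Q\|$ bounded and $\mathcal U\to-\infty$.

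If $y<0$, use (24) with $\ell=2$ and $\phi=\phi_0(r)\sin jr$, and let $j\to\infty$. If $z<0$, fix $\phi$ in (24) and let $\ell\to\infty$.

In the remaining case $y\ge0$ everywhere and $\chi<0$ on the interval. Fix a smooth nonzero $\Phi$ supported there. Set $\Psi=\zeta\Phi$ and $\varpi=\Phi$, solve (27) algebraically for $b$, and put $K=f(\Psi-b)/q$. As $q\to\infty$, we have $\zeta=q/(fV)+O(1)$ and $\Lambda=q/f+O(1)$. Hence, together with radial derivatives,

$$b=O(1),\qquad VK-\Phi=O(1/q),\qquad H,K,\Pi=O(1).$$

Inside the fluid, (20) is solved by a purely angular displacement of size $O(q^{-1/2})$. Taking $\beta=0$ in the definition of the seminorm gives $\|Q\|=O(1)$. Meanwhile (30) gives

$$\mathcal U=q\,\mathcal I\Big[\frac{mn\chi\Phi^2}{fV^2}\Big]+O(1)\to-\infty .$$

Take any such configuration $Q_0$ with $\mathcal U(Q_0)<0$ as initial data, with zero velocity and zero shift. These data satisfy all constraints. If a solution exists, then $\|Q_0\|>0$, since otherwise (23) and the Cauchy-Schwarz inequality would give $\mathcal U(Q_0)=0$.

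We now use the virial argument of [21]. Put $F=\|Q(t)\|$. By (23),

$$\partial_t^2F^2=4\|\partial_tQ\|^2+4|\mathcal E|,\qquad\text{so}\qquad F\,\partial_t^2F\ge(\partial_tF)^2+2|\mathcal E| .$$

Hence $F$ increases, and $[(\partial_tF)^2+2|\mathcal E|]/F^2$ does not decrease. Integrating gives $F(t)\ge F(0)\cosh\lambda t$ with $\lambda^2=2|\mathcal U(Q_0)|/\|Q_0\|^2$. This can be made arbitrarily large, which proves (b). ∎

## VI. Feasibility of hybrid stars

We now return to $n=3$ and $\alpha>0$.

### A. Density jump and coupling

Let $\rho_Q$ and $\rho_H$ be the quark and hadron densities at the transition. Just outside the core, $\rho=\rho_H$ and $\bar\rho>\rho_Q$. So (1) requires

$$\rho_Q-\rho_H<\rho_H+\frac{3}{4\alpha\kappa}.\tag{31}$$

If the jump is larger, every star with a quark core is unstable. Unlike Seidov's radial instability [22], this one is not removed by slow conversion.

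Outside the star, (1) reduces to $\bar\rho(R)\le\rho_*$, that is,

$$8\alpha M\le R^4 .\tag{32}$$

This is the known vacuum hyperbolicity condition [7–9], evaluated at the surface. A bare bag-model star has $\bar\rho(R)>4B_g$, so all such stars are unstable once $\alpha\ge3/(16\kappa B_g)$. With the conventions of [1], namely $\kappa=8\pi$ and $B_g=70\ {\rm MeV/fm^3}\approx9.27\times10^{-5}\ {\rm km^{-2}}$, this threshold is about $80.5\ {\rm km^2}$. The range considered in [1] is $80$–$120\ {\rm km^2}$.

### B. Mass-radius ratio and redshift

We adapt Buchdahl's argument [23] to a stable star. Subscripts $0$ and $R$ denote central and surface values. Let $\Xi=N\sqrt f\,u/r^2$. By (17), $\dot\Xi=-2y\epsilon\,\Xi/u\le0$.

At the centre, $0\le yX=1-4\alpha\Xi_0/N_0$, so $N_0\ge4\alpha\Xi_R$. Since $\psi\ge\psi_R$ inside the star,

$$N_R-N_0=\int_0^R\frac{\Xi\,r\,dr}{\sqrt f}\ge\frac{\Xi_R}{\psi_R}\big(1-\sqrt{f_R}\big).$$

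By (11), $\Xi_R=N_R\psi_R/(X_R\sqrt{f_R})$. Adding the two inequalities gives $\sqrt{f_R}\ge X_R/(1+X_R)$. The surface redshift therefore obeys

$$Z_s=f_R^{-1/2}-1\le\Big(1+\frac{8\alpha M}{R^4}\Big)^{-1/2}<1 .\tag{33}$$

Moreover, $M/R^2=(1-f_R)(1+X_R)/2$, and $X_R\le\sqrt2$ by (32). Hence

$$\frac M{R^2}\le\frac{1+2X_R}{2(1+X_R)}\le\frac{3-\sqrt2}{2}\tag{34}$$

for every $\alpha>0$. Each step is an equality for the limiting homogeneous star with $\rho=p_c=\rho_*$. In particular, barotropic equilibria that approach their horizon, as allowed by [6], are dynamically unstable.

### C. Radial modes and a fully stable family

We assume slow conversion here. For $\ell=0$, choose $K=\beta=0$. Then $\tau=0$, and $\mathcal T$ is the kinetic energy of the fluid. Put $x=\xi^r/r$ and $\mathcal D=\dot x+(4-u)x$.

Equations (20), (22) and (26) give the constraint $[w(H+sx)]^{\displaystyle\cdot}=0$. Since $(ws)^{\displaystyle\cdot}=ws(4+s-u)-wGu$, it follows that

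$$H=-sx,\qquad G\Pi=Gux-s\mathcal D,\qquad \mathcal U=\mathcal I\big[G\Pi^2-2(u+y)H^2\big].$$

Integrating the $x\dot x$ term by parts and using (17) yields the analogue of Chandrasekhar's functional [24],

$$\mathcal U=\mathcal I\Big[s\Big\{c_s^2\mathcal D^2-\big(2u+u^2+2y(\epsilon+s)\big)x^2\Big\}\Big].\tag{35}$$

By (11) and (19), $\epsilon+s\le(1+X)u$ and $y\le X^{-2}$. The coefficient in parentheses is therefore at most $6u+u^2$.

Set $\theta=7p/(\rho+p)$ and use $c_s^2\mathcal D^2\ge2\theta x\mathcal D-\theta^2x^2/c_s^2$. The product $ws\theta$ is continuous, vanishes at $R$, and has dotted derivative $ws[(4+s)\theta-7u]$. With the adiabatic index $\Gamma=(\rho+p)c_s^2/p$, another integration by parts gives

$$\mathcal U\ge\mathcal I\Big[sx^2\Big\{u(1-u)+\theta\Big(4-2u-s-\frac7\Gamma\Big)\Big\}\Big].\tag{36}$$

Now suppose that

$$\rho_c\le\min(2\rho_s,\rho_*),\qquad p_c\le\rho_s/15,\qquad c_s^2\ge\tfrac14 .\tag{37}$$

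Then (1) holds. Inside the star, $X_s\le X<3/2$, where $X_s=\sqrt{1+\rho_s/\rho_*}$. Since $\psi/X$ increases with $\bar\rho$, (11) gives $u\ge\kappa\rho_sr^2/[3X_s(1+X_s)]$. By (12),

$$\frac{\kappa\rho_sR^2}{3}\le\frac{2}{15}X_s(1+X_s).$$

Substituting in (11) and (15) gives $f\ge3/5$, $fu\le13/45$ and $fs\le31/45$. Also $\Gamma\ge15/4$. Hence

$$u\le\frac{13}{27},\qquad 2u+s+\frac7\Gamma\le\frac{179}{45}<4,$$

and (36) is nonnegative. **Every star satisfying (37) is stable against radial and nonradial perturbations alike.**

For the hybrid EoS (10), take

$$\rho_s=\tfrac52B_g,\qquad \tfrac14\le c_H^2\le1,\qquad 0<p_t<p_c\le\frac{B_g}{6},\qquad 0<\alpha\le\frac1{6\kappa B_g}.\tag{38}$$

The envelope density stays below $4B_g$, so the density does jump upward into the core. Since $\rho_c\le\frac92B_g$, conditions (37) hold. This family allows the bag constant and the slope $0.258$ of [1], for all $\alpha$ up to about $71\ {\rm km^2}$.

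## VII. Concluding remarks

We have replaced static stability tests for stars in 5D EGB gravity by an exact dynamical criterion. The conclusions are as follows.

- A barotropic star is nonradially stable if and only if $p_c\le\rho_*$ and $\bar\rho-2\rho\le\rho_*$ everywhere. The criterion covers all tensor, vector and scalar multipoles, and is the same for slow and rapid phase conversion.

- In any Lovelock theory, a ghost-free star satisfying (14) is nonradially stable if and only if $y,z,\chi\ge0$. By (30), the fluid introduces no further instability at low multipoles.

- In five dimensions, stability bounds the density jump by (31) and implies $Z_s<1$ and $M/R^2\le(3-\sqrt2)/2$. Causal sound speeds and energy conditions do not imply (1): a bare bag-model star satisfies them and is still unstable at large coupling.

- For slow conversion, the stars (38) have a quark core, a hadronic envelope and a true vacuum exterior, and are stable in every sector.

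- The analysis is linear and concerns isotropic barotropic matter. It bounds the solutions of the perturbation equations, but does not prove their existence or decay. The radial condition (37) is sufficient and is not claimed to be sharp.

## References

1. A. Karmakar and P. Rej, *Celestial attributes of Hybrid star in 5D Einstein-Gauss-Bonnet gravity*, arXiv:2312.08225.
2. D. Lovelock, J. Math. Phys. **12**, 498 (1971).
3. G. Panotopoulos and Á. Rincón, arXiv:1907.03545.
4. S. Hansraj, arXiv:2608.10129.
5. *Static spherically symmetric star in Gauss-Bonnet gravity*, arXiv:1107.2732; *Five-dimensional compact stars in Einstein-Gauss-Bonnet gravity*, arXiv:2107.03859.
6. M. Wright, arXiv:1507.05560.
7. R. J. Gleiser and G. Dotti, Phys. Rev. D **72**, 124018 (2005).
8. T. Takahashi and J. Soda, arXiv:1008.1618.
9. H. S. Reall, N. Tanahashi and B. Way, arXiv:1406.3379.
10. R. Gannouji, J. Riffo Valdés, M. Rozas-Rojas and L. Tapia Pérez, arXiv:2612.00277.
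11. L.-M. Cao and L.-B. Wu, arXiv:2101.02461.
12. T. Takahashi, arXiv:1209.2867.
13. N. R. Lebovitz, Astrophys. J. **142**, 229 (1965); see also Z. Lin, Y. Wang and H. Zhu, arXiv:2609.14250.
14. S. L. Detweiler and J. R. Ipser, Astrophys. J. **185**, 685 (1973); L. Lindblom and W. A. Hiscock, Astrophys. J. **267**, 384 (1983).
15. J. L. Friedman, Commun. Math. Phys. **62**, 247 (1978); K. Prabhu, J. S. Schiffrin and R. M. Wald, arXiv:1606.00859.
16. V. Moncrief, Ann. Phys. **88**, 323 (1974).
17. A. Ishibashi and H. Kodama, arXiv:1103.6148.
18. D. G. Boulware and S. Deser, Phys. Rev. Lett. **55**, 2656 (1985).
19. J. P. Pereira, C. V. Flores and G. Lugones, Astrophys. J. **860**, 12 (2018).
20. C. Teitelboim and J. Zanelli, Class. Quantum Grav. **4**, L125 (1987).
21. G. Laval, C. Mercier and R. Pellat, Nucl. Fusion **5**, 156 (1965).
22. Z. F. Seidov, Sov. Astron. **15**, 347 (1971).
23. H. A. Buchdahl, Phys. Rev. **116**, 1027 (1959).
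24. S. Chandrasekhar, Astrophys. J. **140**, 417 (1964).
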